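\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}

\title{Non-resonant thermal leptogenesis at a low parity-breaking scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In the parity solution to the strong CP problem with minimal Higgs content and radiative neutrino masses, thermal leptogenesis was recently found to need an $SU(2)_R$ breaking scale $v_R\gtrsim 6\times10^{12}$\,GeV, even with resonant enhancement. We show that this scale can be lowered by about eight orders of magnitude if the singlet sector contains one more fermion $N$, with a Majorana mass of order $v_R$ and Yukawa couplings of order $10^{-9}$. Rescattering through the Dirac singlets already in the model gives $N$ decays a CP asymmetry of $2\%$, with no mass degeneracy and with parity-symmetric Yukawa couplings. We compute this asymmetry, and the washout rate from all channels of the dimension-seven operator that violates lepton number. Starting from zero abundance, the renormalizable couplings alone produce the observed baryon asymmetry at $v_R=100$\,TeV. If $N$ starts with a thermal abundance, $v_R$ can be as low as the LHC limit of $14$\,TeV. We also show that, without $N$, the Boltzmann equations underlying the earlier bound admit $v_R=3\times10^9$\,GeV.
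}

\begin{document}
\maketitle

\section{Introduction}

The baryon yield of the Universe, $Y_B^{\rm obs}\simeq 8.7\times10^{-11}$~\cite{Planck}, can be explained by the decays of heavy neutral fermions~\cite{FY}. In the thermal version of this mechanism the fermions come from the plasma, and no coupling to the inflaton has to be postulated. It is therefore useful to know, in a given theory, how low the scale of thermal leptogenesis can be.

We ask this question in a theory where parity solves the strong CP problem~\cite{BegTsao,MS,BM,HH}. The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X$, and the only scalars are two doublets $H_L$ and $H_R$. Gauge singlets $S$ pair with the right-handed neutrinos into Dirac fermions. The light neutrino masses are radiative and proportional to a small Majorana mass for $S$~\cite{HHS}, so lepton number can be violated by order-one Yukawa couplings~\cite{HKT}.

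Harigaya and Leone~\cite{HL} studied leptogenesis from decays of these Dirac fermions. They found $v_R\gtrsim6\times10^{12}$\,GeV for thermal production with a resonant CP asymmetry, and reached $v_R\sim10$\,TeV by producing the fermions in inflaton decay. For singlets with large Majorana masses, Ref.~\cite{CDHH} found $v_R\gtrsim10^{13}$\,GeV. In a closely related model, Ref.~\cite{BBGV} reached the collider limit with singlets that decay before $SU(2)_R$ breaking. That scenario needs hard parity breaking in the lepton Yukawa couplings and contains a sub-eV right-handed neutrino. Other routes to a light $W_R$ use resonance in models with larger Higgs sectors~\cite{FHV,BDM,DLM}, additional decaying scalars~\cite{GM}, or the $SU(2)_R$ phase transition~\cite{HW}.

The difficulty in Ref.~\cite{HL} is that the same couplings set the CP asymmetry and hold the decaying particle in equilibrium. We give these two roles to different particles. A feebly coupled Majorana singlet $N$ decays shortly before sphaleron freeze-out, and the Dirac singlets appear only in the loop. Hierarchical couplings and late decays are known ways to lower the scale of leptogenesis~\cite{Hambye,Racker,HPS}. The new point here is that the parity model already contains the strong rescattering process that this requires, $\ell H_L\leftrightarrow e^+W_R^-$, and that the resulting asymmetry survives the washout caused by the same process. No new scalar or hard parity breaking is needed, and there is no light relic.

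Section~\ref{sec:model} defines the model and Section~\ref{sec:CP} gives the CP asymmetry. In Section~\ref{sec:B} we obtain the baryon asymmetry for vanishing and for thermal initial abundance, and then revisit the purely Dirac case. The loop and washout calculations are in the appendices. All numbers follow from the closed formulas given in the text.

\section{\label{sec:model}Parity symmetric model}

We use left-handed Weyl fields. The lepton doublets $\ell$ and $\bar\ell=(\bar\nu,\bar e)$ belong to $SU(2)_L$ and $SU(2)_R$. Parity acts as $\ell\leftrightarrow\bar\ell^\dagger$ and $H_L\leftrightarrow H_R^\dagger$, and takes each singlet to its conjugate. The vacuum expectation values are $v_L=174$\,GeV and $v_R$, with $M_{W_R}=gv_R/\sqrt2$ and $g^2\simeq0.4$. The LHC requires $v_R\gtrsim14$\,TeV~\cite{BHW}.

As usual for low $v_R$, parity is softly broken by the Higgs mass terms~\cite{BM}, which also removes domain walls. Charged fermions get their masses by mixing with vector-like fermions. We take the vector-like leptons to be much heavier than $v_R$, so that the light right-handed charged leptons are the $\bar e$. The charged-lepton mixing on which Ref.~\cite{HL} relies is not needed.

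\subsection{Singlet sector}

We take the Lagrangian of Refs.~\cite{HHS,HL} with four singlets, $S_{1,2,3}$ and $N$:
\begin{equation}\label{eq:L}
\begin{split}
-\mathcal L\supset{}&\sum_a\lambda_aS_a\,(H_L\ell_a+H_R\bar\ell_a)+\frac12\sum_{a,b}\mu_{ab}S_aS_b\\
&+\sum_aN\,(h_a^*H_L\ell_a+h_aH_R\bar\ell_a)+\frac12mNN+{\rm h.c.}
\end{split}
\end{equation}
All the Yukawa couplings respect parity. It is enough for our purpose to consider real, diagonal $\lambda_a$. The $h_a$ are complex, and $m$ is real. Small $h_a$ are technically natural because they are the only couplings that break $N\to-N$. A mixing mass $NS_a$ of order $hm$ can be rotated into $h_a$.

After $SU(2)_R$ breaking, $\Psi_a=(\bar\nu_a,S_a^\dagger)^T$ are Dirac fermions of mass $M_a=\lambda_av_R$. At first order in $\mu$, the light neutrino mass $(m_\nu)_{ab}$ is $\mu_{ab}$ times a loop function of $M_a$ and $M_b$. For equal masses it is~\cite{HHS,HKT}
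\begin{equation}\label{eq:mnu}
m_\nu\simeq\mu\,\frac{m_h^2+3m_Z^2}{32\pi^2v_R^2}.
\end{equation}
Thus $\mu\sim0.1\,{\rm MeV}\,(v_R/14\,{\rm TeV})^2$, which is negligible for leptogenesis at low $v_R$. The contribution of $N$ to $m_\nu$, of order $h^2v_L^2/m$, is below $10^{-6}$\,eV. The spectrum and laboratory signals are therefore those of the three-singlet model, with one very weakly coupled particle added.

\subsection{Lepton flavor}\label{sec:flavor}

Well below $M_a$, the equation of motion of $S_a$ sets $\bar\nu_a=-H_L\ell_a/v_R$. Exchange of $W_R$ has strength $g^2/2M_{W_R}^2=1/v_R^2$, so up to an overall sign it generates
\begin{equation}\label{eq:O7}
\mathcal L_7=\frac1{v_R^3}\sum_a\big(\bar e_a^\dagger\bar\sigma^\mu H_L\ell_a\big)\big(\bar u^\dagger\bar\sigma_\mu\bar d\big)+{\rm h.c.}
\end{equation}
This operator changes lepton number by two units and does not depend on the $\lambda_a$.

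In terms of charged-lepton mass eigenstates, $\ell_a=V_{a\alpha}\ell_\alpha$ and $\bar\ell_a=V^*_{a\alpha}\bar\ell_\alpha$. The flavor matrix in Eq.~\eqref{eq:O7} then becomes the unitary matrix $\mathcal F=V^TV$. The baryon asymmetry will be independent of $V$ and $\mu$, so these can be chosen to satisfy laboratory constraints. In particular, neutrinoless double beta decay requires $v_R\gtrsim(33\text{--}37)\,|\mathcal F_{ee}|^{1/3}$\,TeV~\cite{HKT}. Two explicit choices cover the range of interest.
\begin{itemize}
\item For $v_R\gtrsim40$\,TeV, take $V=1$. The couplings $\lambda_a$ then conserve flavor. A real $\mu$ gives any CP-conserving neutrino mass matrix, which present data allow~\cite{NuFit}.
\item For smaller $v_R$, take $\ell_1=(\ell_e+\ell_\tau)/\sqrt2$, $\ell_2=i(\ell_e-\ell_\tau)/\sqrt2$ and $\ell_3=\ell_\mu$. Then $\mathcal F_{ee}=0$ and $\mathcal F_{\mu\mu}=\mathcal F_{e\tau}=1$. A sign flip of $S_3$ and the muon fields, broken only by $\mu$ and $h$, forbids $\mu\to e$ transitions. The $\tau\to e$ amplitudes carry a loop factor times $v_L^2/v_R^2$, far below current sensitivity. Fitting the neutrino data now needs a complex $\mu$, which is a soft breaking of parity at the $0.1$\,MeV level.
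\end{itemize}

\section{\label{sec:CP}CP violation}

\subsection{Decays of the Majorana singlet}

We work in the mass range
\begin{equation}\label{eq:window}
M_{W_R}<M_a,\qquad M_{W_R}<m<M_a+\min(M_{Z'},m_{h_R}),
\end{equation}
where $h_R$ is the radial mode of $H_R$. Neglecting $v_L/m$, the only two-body decays are $N\to\ell_aH_L$, $N\to e_a^+W_R^-$ and their conjugates. The $W_R$ cannot decay into $\Psi_a$, so it decays into quark pairs with zero $B-L$. The two final states therefore carry $B-L=-1$ and $+1$, respectively.

Define
\begin{equation}
r_a=\frac{M_a^2}{m^2},\qquad w=\frac{M_{W_R}^2}{m^2},\qquad\rho=(1-w)^2(1+2w).
\end{equation}
The partial widths are
\begin{equation}\label{eq:partial}
\Gamma(N\to\ell_aH_L)=\frac{m}{16\pi}|f_a|^2,\qquad\Gamma(N\to e_a^+W_R^-)=\frac{m\rho}{32\pi}|k_a|^2 .
\end{equation}
At tree level, including the mixing of $N$ with $\Psi_a$, Appendix~\ref{app:CP} gives $f_a=h_a+r_ah_a^*/(1-r_a)$ and $k_a=h_a^*/(1-r_a)$. The total width is
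\begin{equation}\label{eq:width}
\begin{split}
\Gamma_N&=\frac m{8\pi}\sum_a\frac{G_a}{(1-r_a)^2},\\
G_a&=\Big(1+\frac\rho2\Big)({\rm Re}\,h_a)^2+\Big[(1-2r_a)^2+\frac\rho2\Big]({\rm Im}\,h_a)^2 .
\end{split}
\end{equation}

\subsection{CP-violation parameter}

Let $\epsilon$ be the mean $B-L$ produced per decay. The two channels rescatter into each other through $s$-channel $\Psi_a$ exchange. The interference with the tree amplitudes gives (Appendix~\ref{app:CP})
\begin{equation}\label{eq:eps}
\epsilon=\frac{\rho}{8\pi}\,\frac{\sum_a\lambda_a^2\,{\rm Im}(h_a^2)/(1-r_a)^2}{\sum_aG_a/(1-r_a)^2}.
\end{equation}
Self-energy terms with one lepton sector in the loop and the other in the final state also occur in Ref.~\cite{BBGV}, where the intermediate fermion is a second heavy Majorana state.

Eq.~\eqref{eq:eps} does not depend on the overall size of $h$, so the lifetime of $N$ is free. It does not involve $\mu$ either, so the Davidson--Ibarra bound~\cite{DI} does not apply. It also remains nonzero when the $\bar e$ are pure doublets, where the one-loop asymmetry of Ref.~\cite{HL} vanishes. The reason is that $N$ couples to $W_R$ through the same $\bar\nu_a$ that belongs to the intermediate state.

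We use the benchmark
\begin{equation}\label{eq:bench}
m=v_R,\qquad\lambda_a=(0.6,\,0.7,\,0.8),\qquad h_a=|h|\,e^{i\pi/4}.
\end{equation}
It satisfies Eq.~\eqref{eq:window}, since $M_{W_R}\simeq0.45v_R$ and $M_{Z'}\simeq0.55v_R$, provided that the quartic coupling gives $m_{h_R}>0.4v_R$. Here $\rho=0.896$, and the two sums in Eq.~\eqref{eq:eps} are $7.70|h|^2$ and $13.67|h|^2$. Hence
\begin{equation}\label{eq:epsnum}
\epsilon=0.020,\qquad\Gamma_N=0.54\,|h|^2m .
\end{equation}
There is no resonance: $|1-r_a|\geq0.36$, while the widths of the $\Psi_a$ are about $1\%$ of their masses. A smaller $\epsilon$ is obtained by reducing the phase, so it suffices to show that $Y_B\geq Y_B^{\rm obs}$ can be reached.

\section{\label{sec:B}Baryon asymmetry}

We follow the usual approximations~\cite{BDP,HL}: leading-order rates, Maxwell--Boltzmann reaction densities, and linear order in the chemical potentials. Inequalities below hold within these approximations. With $Y=n/s$ and $z=m/T$,
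\begin{align}
\dot Y_N&=-\Gamma_N\frac{\mathcal K_1(z)}{\mathcal K_2(z)}\,(Y_N-Y_N^{\rm eq}),\qquad Y_N^{\rm eq}=c_0\,z^2\mathcal K_2(z),\label{eq:BN}\\
\dot Y_{B-L}&=\epsilon\,\Gamma_N\frac{\mathcal K_1(z)}{\mathcal K_2(z)}\,(Y_N-Y_N^{\rm eq})-\Gamma_{\rm wo}Y_{B-L}.\label{eq:BL}
\end{align}
Here $\mathcal K_n$ are modified Bessel functions, and $c_0=45/(2\pi^4g_*)=2.16\times10^{-3}$ for $g_*=106.75$. In radiation domination, $H=T^2/\bar M$ with $\bar M=7.1\times10^{17}$\,GeV. The electroweak crossover occurs at $T_c\simeq160$\,GeV, and sphalerons freeze out at $T_s\simeq131.7$\,GeV~\cite{DRT}. We take $Y_B=(28/79)\,Y_{B-L}(T_s)$~\cite{HT}, apart from later entropy production.

\subsection{Washout}

The asymmetry that survives is produced at $T\lesssim v_R/90$. At these temperatures on-shell $\Psi_a$ and $W_R$ are suppressed by at least $e^{-40}$, and the washout comes from Eq.~\eqref{eq:O7}. That dimension-seven operators wash out lepton number efficiently is known from Refs.~\cite{Deppisch1,Deppisch2}. Summing over all channels in Appendix~\ref{app:wo}, we find
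\begin{equation}\label{eq:wo}
\Gamma_{\rm wo}=\frac{1584}{79}\,\frac{243}{\pi^7}\,\frac{T^7}{v_R^6}\left[1+\frac{10\pi^2}{27}\frac{v_L(T)^2}{T^2}\right]
=1.61\,\frac{T^7}{v_R^6}\left[1+3.66\,\frac{v_L(T)^2}{T^2}\right].
\end{equation}
Because $\mathcal F$ is unitary, the washout acts on the total $B-L$, and Eq.~\eqref{eq:BL} needs no flavor indices. We overestimate the rate by setting $v_L(T)=174$\,GeV for all $T<T_c$. At sphaleron freeze-out this gives
\begin{equation}\label{eq:Rs}
R_s\equiv\frac{\Gamma_{\rm wo}(T_s)}{T_s^2/\bar M}\leq\left(\frac{84\,{\rm TeV}}{v_R}\right)^6 .
\end{equation}

The coefficient $1.61$ is about $7\times10^3$ times the single-channel rate used in Ref.~\cite{HL}; Appendix~\ref{app:wo} accounts for the difference. The low values of $v_R$ found below are thus obtained with a much stronger washout than was assumed there.

\subsection{Vanishing initial abundance}\label{sec:FI}

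We first use only the couplings in Eq.~\eqref{eq:L} and start from $Y_N=0$. Inverse decays populate $N$ by freeze-in~\cite{HJMW}. Define the decay temperature $T_d$ by $\Gamma_N=2H(T_d)$, so that $\Gamma_Nt=T_d^2/T^2$. Since $\mathcal K_1<\mathcal K_2$, Eq.~\eqref{eq:BN} implies, once production has ended,
\begin{equation}\label{eq:Y0}
Y_N\geq Y_0\,e^{-\Gamma_Nt},\qquad Y_0=c_0\,\frac{2T_d^2}{m^2}\,I,\qquad I=\int_{z_0}^\infty dz\,z^3\mathcal K_1(z).
\end{equation}

Production near the $SU(2)_R$ phase transition is sensitive to thermal effects, but it can only add to $Y_N$. We discard it by choosing $z_0=4$. Thermal corrections to the remaining part are of relative order $\lambda^2T^2/m^2$ and $g^2T^2/m^2$, roughly ten percent or less. Using $(z^2\mathcal K_2)'=-z^2\mathcal K_1$ and $\mathcal K_2>\mathcal K_1$,
\begin{equation}
I\geq z_0^2(z_0+1)\,\mathcal K_2(z_0)=1.39 ,
\end{equation}
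compared with $3\pi/2$ for $z_0=0$. A reheating temperature of about $v_R/4$ is therefore sufficient.

An asymmetry injected at temperature $T$ is damped by $\exp(-\int\Gamma_{\rm wo}\,dt)$. From Eq.~\eqref{eq:wo}, the exponent is at most $(T/T_W)^5+\tau_b$, where
\begin{align}
T_W&=\left(\frac{5v_R^6}{1.61\,\bar M}\right)^{1/5}=337\,{\rm GeV}\left(\frac{v_R}{100\,{\rm TeV}}\right)^{6/5},\\
\tau_b&=\frac{1.61\times3.66\,\bar M\,v_L^2\,(T_c^3-T_s^3)}{3v_R^6}=0.077\left(\frac{100\,{\rm TeV}}{v_R}\right)^6 .
\end{align}
We consider $v_R$ between $10^2$ and $10^3$\,TeV. The exponent already exceeds $30$ at $T=2T_W<v_R/90$. Any earlier asymmetry is erased, including the opposite-sign asymmetry generated while $N$ is being produced. The term $Y_N^{\rm eq}$ in Eq.~\eqref{eq:BL} can then be dropped.

Let $\tau=\Gamma_Nt$, $\sigma=T_d^2/T_W^2$ and $\tau_s=T_d^2/T_s^2$. Eq.~\eqref{eq:BL} integrates to
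\begin{equation}
Y_{B-L}(T_s)\geq\epsilon\,Y_0\,\eta,\qquad\eta=e^{-\tau_b}\int_0^{\tau_s}d\tau\,e^{-\tau}F(\tau),\qquad F(\tau)=e^{-(\sigma/\tau)^{5/2}}.
\end{equation}
The function $F$ rises from $0$ to $1$, so $dF$ is a probability measure. Its mean is $\sigma\int_0^\infty dy\,y^{-2/5}e^{-y}=1.489\,\sigma$. Integration by parts and Jensen's inequality give
\begin{equation}
\int_0^\infty d\tau\,e^{-\tau}F=\int e^{-\tau}dF\geq e^{-1.489\,\sigma},\qquad\text{so}\qquad
\eta\geq e^{-\tau_b}\big(e^{-1.489\,\sigma}-e^{-\tau_s}\big).
\end{equation}

We choose $\sigma=2/3$. For $v_R\geq100$\,TeV this gives $\tau_s\geq4.36$ and $\eta\geq0.33$. Combining the factors,
\begin{equation}\label{eq:FIresult}
Y_B\geq\frac{28}{79}\,\epsilon\,c_0\,\frac{4T_W^2}{3m^2}\,I\,\eta\gtrsim1.0\times10^{-10}\left(\frac{v_R}{100\,{\rm TeV}}\right)^{2/5}.
\end{equation}
This exceeds $Y_B^{\rm obs}$ at $v_R=100$\,TeV, where $T_d=275$\,GeV and $|h|=2\times10^{-9}$. Extending the inverse-decay integral to $z_0=0$ would raise the result by a further factor of $3.4$. Entropy production is negligible, since $mY_0/T_d\lesssim10^{-4}$.

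\subsection{Thermal initial abundance}\label{sec:TH}

Below $100$\,TeV the washout is still active at $T_s$. This suppresses the asymmetry only by a power if $N$ is still decaying at that time, and a larger abundance can compensate.

Suppose that $N$ was once in equilibrium and decoupled while relativistic. The couplings $h$ cannot arrange this, so it is an additional assumption. Any interaction that is even under $N\to-N$ and acts only at high temperature will do. An example is the parity-invariant operator
\begin{equation}
\frac1{\Lambda^2}\,(N^\dagger\bar\sigma^\mu N)\,(q^\dagger\bar\sigma_\mu q+\bar q^\dagger\bar\sigma_\mu\bar q).
\end{equation}
For $\Lambda\sim10^{10}$\,GeV it is in equilibrium above roughly $10^{8}$\,GeV, and it has no effect on $\Gamma_N$ or $\epsilon$. We count all fields of the model at decoupling, including three generations of vector-like fermions, so $g_*=202.5$. For adiabatic expansion until $N$ decays,
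\begin{equation}
Y_0=\frac{135\,\zeta(3)}{4\pi^4g_*}=2.06\times10^{-3}.
\end{equation}

For $R_s\gg1$, source and washout balance at $T_s$. Up to relative corrections of order $1/R_s$,
\begin{equation}\label{eq:balance}
Y_B=\frac{28}{79}\,\frac{\epsilon\,\Gamma_N\,Y_0\,e^{-\Gamma_Nt_s}}{\Gamma_{\rm wo}(T_s)\,\mathcal S}.
\end{equation}
Here $t_s$ is the time of sphaleron freeze-out, and $\mathcal S$ is the total growth of the comoving entropy from $N$ decays. Washout after $t_s$ changes $L$ but not $B$.

We choose $\Gamma_N=1/t_s$, which corresponds to $|h|\simeq2.5\times10^{-9}$ at $v_R=14$\,TeV. The choice is not delicate: $\Gamma_Nt_se^{-\Gamma_Nt_s}$ is within a factor of two of its maximum for $0.25<\Gamma_Nt_s<2.6$.

The energy density of $N$ is not entirely negligible, and we bound its effects as follows. A mixture of radiation and matter has $H\leq2/(3t)$, so $\Gamma_N\geq\frac32T_s^2/\bar M$. The temperature falls no faster than the inverse scale factor, so $T_s/T\leq\max(1,\tau)$. Therefore
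\begin{equation}
\mathcal S=1+\frac{mY_0}{T_s}\int_0^\infty d\tau\,e^{-\tau}\,\frac{T_s}{T}\leq1+1.4\,\xi,\qquad\xi\equiv\frac{mY_0}{T_s}=0.22\,\frac{v_R}{14\,{\rm TeV}}.
\end{equation}
Eq.~\eqref{eq:balance} then gives
\begin{equation}\label{eq:THresult}
Y_B\geq\frac{28}{79}\,\frac{3}{2e}\,\frac{\epsilon\,Y_0}{R_s\,(1+1.4\,\xi)}=\frac{8.0\times10^{-6}}{R_s\,(1+1.4\,\xi)}.
\end{equation}

At $v_R=14$\,TeV, Eq.~\eqref{eq:Rs} gives $R_s\leq6^6$, and
\begin{equation}
Y_B\gtrsim1.3\times10^{-10}.
\end{equation}
The bound grows nearly as $v_R^6$ until $R_s$ falls to $100$, at $v_R\simeq39$\,TeV. Weaker washout can only increase the asymmetry, so beyond this point we may use Eq.~\eqref{eq:THresult} with $R_s=100$. It gives $Y_B>10^{-8}$ up to $v_R=100$\,TeV. The observed asymmetry can thus be obtained throughout the range from the LHC limit to the region covered by Eq.~\eqref{eq:FIresult}.

\subsection{Dirac singlets alone}\label{sec:Dirac}

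Finally we remove $N$ and return to the setting of Ref.~\cite{HL}, with two nearly degenerate Dirac singlets of mass $M=xv_R$. That work takes the efficiency to fall as $1/K$, where $K=\Gamma_H/H(M)$ and $\Gamma_H$ is the width into $\ell H_L$. However, the Yukawa interaction alone conserves a lepton number. Washout needs the $W_R$ channel as well, and is controlled by the slower of the two. The same effect is known in triplet leptogenesis~\cite{HRS}.

For $x\ll1$, the inputs of Ref.~\cite{HL} are the width, the branching ratio of the $W_R^*$ channel, the smallest natural mass splitting, and the maximal CP asymmetry in that channel:
\begin{equation}
\begin{gathered}
\Gamma_H=\frac{x^2M}{16\pi},\qquad{\rm Br}=\frac{3x^2}{32\pi^2},\qquad\frac{\Delta M}M=\frac{x^2+\frac32y_\tau^2}{16\pi^2}\ln\frac{M_{\rm Pl}}{v_R},\\
\epsilon_D=\min\Big(1,\frac{y_\tau}x\Big)\,\frac{M\Gamma_H\,\Delta M^2}{(\Delta M^2)^2+(M\Gamma_H)^2},\qquad\Delta M^2=2M\Delta M .
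\end{gathered}
\end{equation}
We use its Boltzmann equations with inverse $W_R^*$ decays retained, and put both singlets in one lepton flavor so that their washout terms add. Let $Y_\pm$ be half the sum and half the difference of the particle and antiparticle yields of either singlet, and let $Y_\ell$ and $Y_{\bar e}$ be the lepton asymmetries. With primes denoting derivatives in $z=M/T$,
\begin{align}
Y_+'&=-(D_H+D_W)(Y_+-Y^{\rm eq}),\label{eq:D1}\\
Y_{\bar e}'&=4D_W\big[\epsilon_D(Y_+-Y^{\rm eq})+Y_--6\nu Y_{\bar e}\big],\label{eq:D2}\\
Y_\ell'&=-4\epsilon_DD_W(Y_+-Y^{\rm eq})+4D_H\big[Y_--\tfrac92\nu Y_\ell\big],\label{eq:D3}
\end{align}
together with the conservation law $4Y_-+Y_\ell+Y_{\bar e}=0$. Here $D_H=Kz\mathcal K_1/\mathcal K_2$, $D_W={\rm Br}\,D_H$, $\nu=z^2\mathcal K_2/\pi^2$ and $Y^{\rm eq}=c_0z^2\mathcal K_2$.

Eq.~\eqref{eq:D3} allows us to set $Y_-=\frac92\nu Y_\ell$ in Eq.~\eqref{eq:D2}, with a relative error of order Br. The conservation law then gives $Y_\ell=-Y_{\bar e}/(1+18\nu)$. Using Eq.~\eqref{eq:D1},
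\begin{equation}
Y_{\bar e}'=-4\epsilon_D{\rm Br}\,Y_+'-4\nu D_W\Big[6+\frac{9/2}{1+18\nu}\Big]Y_{\bar e}.
\end{equation}
The damping coefficient is at most $42\nu D_W$, whose integral over all $z$ is $63K{\rm Br}/\pi$. The yield $Y_+$ falls monotonically from $2c_0$ to zero, and at late times $|Y_{B-L}|=2|Y_{\bar e}|$. Hence
\begin{equation}
|Y_B|\geq\frac{448}{79}\,c_0\,\epsilon_D\,{\rm Br}\;e^{-63K{\rm Br}/\pi}.
\end{equation}

Take $x=y_\tau=0.01$ and $v_R=3\times10^9$\,GeV. Then $\epsilon_D=0.028$, ${\rm Br}=9.5\times10^{-7}$ and $K=4.7\times10^4$, so $|Y_B|\gtrsim1.3\times10^{-10}$. The washout factor is at least $0.4$, whereas the $1/K$ formula gives $10^{-6}$.

The same equations and inputs therefore allow a scale $2000$ times below $6\times10^{12}$\,GeV. This comparison inherits the simplifications of Ref.~\cite{HL}: it omits scatterings, and it omits the Majorana mass $\mu$, which by Eq.~\eqref{eq:mnu} need not be negligible at such high $v_R$. The results of Sections~\ref{sec:FI} and~\ref{sec:TH} do not rely on it.

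\section{Conclusions}

Thermal leptogenesis does not require a high parity-breaking scale in the minimal Higgs model with radiative neutrino masses. The large Yukawa couplings that the neutrino sector permits give a percent-level CP asymmetry to a long-lived Majorana singlet. Table~\ref{tab:summary} compares the scales obtained.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Decaying particle & Initial abundance & Resonant & $v_R$\\\hline
Dirac singlets, Ref.~\cite{HL} & thermal & yes & $\gtrsim6\times10^{12}$\,GeV\\
Dirac singlets, Section~\ref{sec:Dirac} & thermal & yes & $3\times10^9$\,GeV\\
$N$, Section~\ref{sec:FI} & zero & no & $1\times10^5$\,GeV\\
$N$, Section~\ref{sec:TH} & thermal & no & $1.4\times10^4$\,GeV\\\hline
\end{tabular}
\caption{The previous bound, and the values of $v_R$ shown here to be sufficient. We have not optimized over parameters.}
\label{tab:summary}
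\end{table}

The last two rows require one singlet beyond the three of Ref.~\cite{HL}. The last row also requires an interaction that thermalizes it at early times. We have not shown that $14$\,TeV can be reached from zero abundance with renormalizable couplings alone.

At the low end of the range, $M_{W_R}\simeq6.3$\,TeV and the Dirac singlets are somewhat heavier. The second flavor structure of Section~\ref{sec:flavor} gives an unsuppressed rate for $\mu^+\mu^+\to W^+W_R^+$, through which a $10$\,TeV collider can probe $M_{W_R}$ up to about $16$\,TeV~\cite{HKT}. A signal would imply that lepton number violation was in equilibrium at sphaleron freeze-out. Eq.~\eqref{eq:THresult} shows that this is compatible with thermal leptogenesis. It would also be worthwhile to repeat the non-thermal analysis of Ref.~\cite{HL} with the rate in Eq.~\eqref{eq:wo}, balancing it against the source as in Eq.~\eqref{eq:balance}.

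\appendix

\section{\label{app:CP}CP-violation parameter}

We work at first order in $h$ and in unitary gauge for $SU(2)_R$. The flavors decouple, so we drop the index $a$. In four-component notation, with $\Psi_L=\bar\nu$ and $\Psi_R=S^\dagger$,
\begin{equation}
-\mathcal L\supset M\bar\Psi_R\Psi_L+hv_R\,\bar N_R\Psi_L+(\lambda\bar\Psi_R+h^*\bar N_R)\,\ell H_L+\frac g{\sqrt2}\,\bar\Psi_L\slashed W_R^{\,-}\bar e+{\rm h.c.}
\end{equation}

A difference between conjugate decay rates needs an absorptive part from rescattering between open channels. Elastic rescattering gives only a common phase. Rescattering through the charged-lepton Yukawa couplings conserves $L$ and does not change the total asymmetry at this order. In the range~\eqref{eq:window}, the only other process is $\ell H_L\leftrightarrow e^+W_R^-$. Its only tree diagram is $s$-channel $\Psi$ exchange, so there is no vertex contribution.

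We resum the absorptive self-energies, as in Ref.~\cite{Pilaftsis}. At $p^2=m^2$, the two cuts add to the quadratic Lagrangian
\begin{equation}
\frac i{16\pi}(\lambda\bar\Psi_R+h^*\bar N_R)\,\slashed p\,(\lambda\Psi_R+hN_R)+i\beta\,\bar\Psi_L\slashed p\,\Psi_L,\qquad\beta=\frac{m^2\rho}{32\pi v_R^2}.
\end{equation}
The coefficients are fixed by the optical theorem. For an on-shell $\Psi$ they reproduce the widths $\lambda^2M/16\pi$ and $g^2M^3\rho/(64\pi M_{W_R}^2)$, with $\rho$ evaluated at $p^2=M^2$.

An incoming $N$ with spinor $u$, where $\slashed pu=mu$, induces $\Psi_R=c\,u_R$ and $\Psi_L=d\,u_L$. The amplitude into $\ell H_L$ is proportional to $f=h+\lambda c$, and the amplitude into $e^+W_R^-$ is proportional to $k=md/v_R$. The phase-space factors give Eq.~\eqref{eq:partial}. The equations of motion of $\Psi$ are
\begin{equation}
mc-Md+\frac{i\lambda m}{16\pi}f=0,\qquad m(1+i\beta)\,d-Mc-h^*v_R=0 .
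\end{equation}
With $\alpha=\lambda^2/16\pi$ and $M=\lambda v_R$, they become
\begin{equation}
(1+i\alpha)f-rk=h,\qquad(1+i\beta)k-f=h^*-h .
\end{equation}
The solution is
\begin{equation}
f=\frac{(1+i\beta)h+r(h^*-h)}{\mathcal D},\qquad k=\frac{h^*+i\alpha(h^*-h)}{\mathcal D},\qquad\mathcal D=(1+i\alpha)(1+i\beta)-r .
\end{equation}
Setting $\alpha=\beta=0$ gives the tree amplitudes and Eq.~\eqref{eq:width}.

The conjugate amplitudes $\bar f$ and $\bar k$ follow from $h\to h^*$. Then
\begin{equation}
|f|^2-|\bar f|^2=-\frac{4r\beta\,{\rm Im}(h^2)}{|\mathcal D|^2},\qquad|k|^2-|\bar k|^2=\frac{4\alpha\,{\rm Im}(h^2)}{|\mathcal D|^2}.
\end{equation}
Since $r\beta=\lambda^2\rho/32\pi$, the differences between the partial widths and their conjugates are
\begin{equation}
\Delta\Gamma_{eW}=-\Delta\Gamma_{\ell H}=\frac{m\rho\lambda^2}{128\pi^2}\,\frac{{\rm Im}(h^2)}{|\mathcal D|^2}.
\end{equation}
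Their sum vanishes. This is required by CPT and unitarity, because rescattering does not connect the two channels to their conjugates, and it checks the calculation. The two channels carry opposite $B-L$, so $\epsilon=2\sum_a\Delta\Gamma_{e_aW}/\Gamma_N$. Away from resonance $|\mathcal D|^2\simeq(1-r)^2$, which gives Eq.~\eqref{eq:eps}.

\section{\label{app:wo}Washout rate}

For fixed flavor, color and weak component, the operator~\eqref{eq:O7} has the squared amplitude
\begin{equation}
|\mathcal M|^2=\frac4{v_R^6}\,|s_{\ell d}\,s_{eu}|,\qquad|s_{ij}|=2p_i\cdot p_j ,
\end{equation}
in every crossed channel. The reaction density of a $2\leftrightarrow n$ channel is
\begin{equation}
\gamma=\frac T{8\pi^3}\int ds\,\sqrt s\,\mathcal K_1(\sqrt s/T)\,\Phi_2\Phi_n\,\langle|\mathcal M|^2\rangle,\qquad\Phi_2=\frac1{8\pi},\qquad\Phi_3=\frac s{256\pi^3},
\end{equation}
where the average is over phase space.

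On the two-body side, with total momentum $P$, we have $\langle p_i^\mu\rangle=P^\mu/2$ and $\langle p_1^\mu p_2^\nu\rangle=(sg^{\mu\nu}+2P^\mu P^\nu)/12$. On the three-body side, the energy fractions $x_i=2E_i/\sqrt s$ satisfy $\langle x_i\rangle=2/3$, $\langle x_i^2\rangle=1/2$ and $\langle x_ix_j\rangle=5/12$ for $i\neq j$. The ten $2\leftrightarrow3$ channels fall into three classes:
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Two-body side & Channels & $\langle|s_{\ell d}s_{eu}|\rangle/s^2$\\\hline
$(\ell,d)$ or $(e,u)$ & 2 & $\langle1-x\rangle=1/3$\\
$H_L$ and one fermion & 4 & $\frac12\langle x(1-x)\rangle=1/12$\\
one of $\ell,d$ and one of $e,u$ & 4 & $\frac13\big(\frac16+\frac12\langle x_ix_j\rangle\big)=1/8$\\\hline
\end{tabular}
\end{center}
The weighted sum is $3/2$. Using $\int ds\,s^{7/2}\mathcal K_1=36864\,T^9$ and including both weak components gives $27T^{10}/(\pi^7v_R^6)$.

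Below $T_c$, the neutral component of $H_L$ can be replaced by $v_L(T)$. This adds three $2\leftrightarrow2$ channels, with $\langle|s_{\ell d}s_{eu}|\rangle/s^2=1$, $1/3$ and $1/3$. Using $\int ds\,s^{5/2}\mathcal K_1=768\,T^7$, they contribute $10\,v_L(T)^2T^8/(\pi^5v_R^6)$.

We treat all particles as massless and let all three quark generations couple fully to $W_R$. Both choices overestimate the rate. With three colors, the total per lepton flavor is
\begin{equation}
\gamma_{\rm tot}=\frac{243\,T^{10}}{\pi^7v_R^6}\left[1+\frac{10\pi^2}{27}\frac{v_L(T)^2}{T^2}\right].
\end{equation}

Each channel has a CP conjugate, and each reaction changes $L$ by two units. In terms of the chemical potentials of the Standard Model particles,
\begin{equation}
s\,\dot Y_L=-\frac{4\gamma_{\rm tot}}T\sum_{\alpha,\beta}|\mathcal F_{\alpha\beta}|^2\big(\mu_{e_\alpha}+\mu_{\ell_\beta}+\mu_H+\mu_u-\mu_d\big)=-\frac{8\gamma_{\rm tot}}T\sum_\alpha(\mu_{\ell_\alpha}+\mu_H),
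\end{equation}
where $s$ is now the entropy density. We used the unitarity of $\mathcal F$ and the Yukawa equilibrium conditions $\mu_{e_\alpha}=\mu_{\ell_\alpha}-\mu_H$ and $\mu_u-\mu_d=2\mu_H$.

Let $\bar\mu_\ell$ be the flavor average. Sphaleron equilibrium and hypercharge neutrality give $\mu_H=\frac47\bar\mu_\ell$ and $n_{B-L}=-\frac{79}7\bar\mu_\ell T^2/6$~\cite{HT}. Hence
\begin{equation}
\sum_\alpha(\mu_{\ell_\alpha}+\mu_H)=-\frac{33}{79}\,\frac{6n_{B-L}}{T^2},\qquad\Gamma_{\rm wo}=\frac{1584}{79}\,\frac{\gamma_{\rm tot}}{T^3},
\end{equation}
which is Eq.~\eqref{eq:wo}. Deep in the broken phase, $33/79$ and $28/79$ are replaced by $11/37$ and $12/37$. This would lower Eq.~\eqref{eq:FIresult} by at most $8\%$ and raise Eq.~\eqref{eq:THresult} by a factor $9/7$, so neither conclusion changes.

Ref.~\cite{HL} keeps the channel with incoming $\ell H_L$ and one quark generation, and quotes a collision rate $9T^7/(128\pi^5v_R^6)$. For that channel we find $9T^7/(4\pi^5v_R^6)$, which is $32$ times larger. Our four-fermion coefficient $1/v_R^2$ does reproduce the three-body decay width given in the same reference. The remaining factors are $18$ from the other channels, $3$ from quark generations, and $4.1$ from converting a collision rate into the relaxation rate of $B-L$.

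\end{document}
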